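\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\coh}[1]{\|#1\rangle\!\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Photon-phonon entanglement in off-resonant Raman process at arbitrary time and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytic results on entanglement in the fully quantum Raman process have relied on expansions to second order in the coupling constants. Here the four-mode Hamiltonian is treated without such an expansion and without a classical pump. For coherent light and a phonon mode containing any nonzero amount of chaotic noise, we prove that the phonon mode shares distillable entanglement with the Stokes mode, and also with the anti-Stokes mode, at every positive time and for all frequency detunings. The same holds for the pump mode outside one explicit set of inputs. This set contains the spontaneous process, in which the pump-phonon state is exactly separable. For purely coherent phonons, Stokes-phonon and pump-phonon entanglement are proved for almost all times and amplitudes. In the spontaneous process with chaotic phonons, the exact state is non-Gaussian at every positive time. Its Stokes-phonon and anti-Stokes-phonon negativities decay at high temperature as the inverse square root of the mean phonon number, with coefficients that are obtained in closed form and are independent of detuning.
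\end{abstract}

\maketitle

\section{Introduction}

Raman scattering correlates light with a material excitation. It is the basis of a quantum repeater protocol \cite{duan}, and it has been used to prepare nonclassical phonon states \cite{lee} and photon-phonon pairs \cite{riedinger}. Its standard quantum model couples pump, Stokes, anti-Stokes, and phonon modes through a cubic Hamiltonian \cite{walls,perina}.

Entanglement in this model has been studied analytically in two approximations. In the first, the pump is classical. This has led to conditions for ideal pairing of Stokes and anti-Stokes photons \cite{pairing} and, recently, to a cascaded master equation for the sidebands \cite{schlawin}. In the second, all modes are quantized and the evolution is expanded to second order in time \cite{pathak} or in the coupling constants \cite{sen,giri,source}. (Numerical work using invariant subspaces is described in Ref.~\cite{sen}.) In particular, Thapliyal and Pe\v{r}ina \cite{source} obtained a Gaussian characteristic function at second order. They concluded from it that the phonon mode, coherent or chaotic, is entangled with the Stokes and pump modes at arbitrary detuning. Such a conclusion is limited to times at which the expansion is accurate. Further, Refs.~\cite{pathak,sen,source} found no signature of anti-Stokes-phonon entanglement and could not decide whether the pump-phonon state is separable in the spontaneous process.

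Statements valid at all times are known for a simpler system. Bose \emph{et al.} \cite{bose} and Scheel \emph{et al.} \cite{scheel} showed that a sufficiently pure two-level atom is entangled with a thermal field at any temperature in the Jaynes-Cummings model. We borrow their idea of testing a small subspace of highly excited states. Their arguments use the explicit solution of a closed bipartite system. No such solution is available for the Raman process, and two modes have to be traced out. Entanglement generated by a single trilinear interaction is discussed in Refs.~\cite{laha,chinni}.

We therefore address two questions. Firstly, does the entanglement reported in Ref.~\cite{source} persist under the exact evolution? We prove that it persists for almost all times and amplitudes at zero temperature (Result 1). At nonzero temperature it persists at every time, apart from one explicit set of inputs for the pump-phonon pair, and it extends to the anti-Stokes-phonon pair (Result 2). Secondly, is the exact state Gaussian, and how much entanglement does it contain? For the spontaneous process with chaotic phonons, we show that it is non-Gaussian at all positive times and obtain the negativities at high temperature (Result 3).

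Section \ref{sec:model} introduces the model and the entanglement criterion. Coherent and chaotic phonons are treated in Sections \ref{sec:coh} and \ref{sec:cha}. Section \ref{sec:spont} deals with the spontaneous process, and Section \ref{sec:con} concludes. Three estimates are proved in the appendices.

\section{Raman process and the entanglement criterion}\label{sec:model}

With $\hbar=1$, the Hamiltonian is \cite{perina,source}
\begin{equation}
H_R=\sum_{j=L,S,A,V}\omega_j n_j-\left(g\,a_La_S^\dagger a_V^\dagger+\chi\,a_La_Va_A^\dagger+\mathrm{H.c.}\right),
\end{equation}
where $n_j=a_j^\dagger a_j$, and $L,S,A,V$ label the pump, Stokes, anti-Stokes, and phonon modes. The phases of the coupling constants are absorbed in $a_S$ and $a_A$, so that $g,\chi>0$. We put $\Omega=\sqrt{g^2+\chi^2}$. The detunings $\Delta\omega_1=\omega_S+\omega_V-\omega_L$ and $\Delta\omega_2=\omega_L+\omega_V-\omega_A$ are arbitrary throughout.

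Let $M=n_S-n_A$. The quantities $N=n_L+n_S+n_A$ and $Q=n_V-M$ are conserved, and $H_R=\omega_LN+\omega_VQ+H$ with
\begin{equation}
H=D-a_V^\dagger K-a_VK^\dagger,\qquad
D=\Delta\omega_1n_S-\Delta\omega_2n_A,\qquad
K=g\,a_S^\dagger a_L+\chi\,a_L^\dagger a_A .
\end{equation}
The term $\omega_LN+\omega_VQ$ only rotates the phases of the individual modes. We drop it and use $U=e^{-iHt}$, which is well defined because each sector of fixed $N$ and $Q$ has finite dimension.

The photon modes are initially coherent with amplitudes $\xi_S,\xi_L,\xi_A$. The phonon mode has a coherent amplitude $\xi_V$ superposed on chaotic noise of mean number $\bar n$, i.e., it is in a displaced thermal state. The two cases of Ref.~\cite{source} are $\bar n=0$ and $\xi_V=0$. The process is called spontaneous if $\xi_S=\xi_A=\xi_V=0$ and $\xi_L\neq0$. Unnormalized coherent states are written $\coh{\xi}=\exp(\sum_j\xi_ja_j^\dagger)\ket0$. The letter $C$ denotes positive constants, which may depend on the fixed parameters and change from line to line.

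Let $\rho_{jV}$ be the reduced state of photon mode $j$ and the phonon mode at time $t$. If its partial transpose is positive \cite{peres}, the Cauchy-Schwarz inequality for that positive operator gives
\begin{equation}
|\bra{e_0,y}\rho_{jV}\ket{e_1,x}|^2\le\bra{e_0,x}\rho_{jV}\ket{e_0,x}\,\bra{e_1,y}\rho_{jV}\ket{e_1,y}\label{eq:test}
\end{equation}
for all photon vectors $e_0,e_1$ and phonon vectors $x,y$. If (\ref{eq:test}) is violated, local projection on $\mathrm{span}\{e_0,e_1\}\otimes\mathrm{span}\{x,y\}$ leaves an entangled state of two qubits. Every such state is distillable \cite{horodecki}, and hence so is $\rho_{jV}$.

\section{Entanglement considering phonon mode coherent}\label{sec:coh}

\noindent\textbf{Result 1.} \emph{Let $\bar n=0$. Set any chosen subset of the four amplitudes to zero, and let the remaining ones form $\xi\in\mathbb C^d$. If $\xi_L$ is among the remaining ones, $\rho_{SV}$ is distillable for Lebesgue almost every $(t,\xi)\in\mathbb R\times\mathbb C^d$. If $\xi_A$ is among them, the same holds for $\rho_{LV}$.}
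\medskip

This covers spontaneous, partially spontaneous, and stimulated scattering. We show that (\ref{eq:test}) forces the coherence between zero and $n$ photon-phonon pairs to decay faster with $n$ than the dynamics allows.

\subsection{Upper bound on the pair coherence}

Fix $j=S$ or $j=L$. Let $\psi_n(\xi)={}_{jV}\bra{n,n}U\coh{\xi}$, which is a vector of the other two modes, and define
\begin{equation}
F_n(t;\xi,\tilde\xi)=\sqrt{n!}\,\langle\psi_0(\tilde\xi^*)|\psi_n(\xi)\rangle .
\end{equation}
This function is entire in $(\xi,\tilde\xi)$, and $F_n(t;\xi,\xi^*)=\sqrt{n!}\,e^{|\xi|^2}\bra{n,n}\rho_{jV}\ket{0,0}$.

Initially the total number of quanta is Poissonian, so it is at least $p$ with probability at most $|\xi|^{2p}/p!$. Also $n_j\le N$ and $n_V\le N+Q=n_L+n_V+2n_A$, and both upper bounds are conserved. At all times, therefore,
\begin{equation}
\Pr(n_j\ge n)\le\frac{|\xi|^{2n}}{n!},\qquad
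\Pr(n_V\ge n)\le\frac{|\xi|^{2p}}{p!},\quad p=\lceil n/2\rceil .
\end{equation}
The first bound gives $|F_n|\le C^n$ for $n\geq1$ on bounded sets of $(\xi,\tilde\xi)$, uniformly in $t$. If $\rho_{jV}$ is not distillable, we may use (\ref{eq:test}) with $e_0=y=\ket n$ and $e_1=x=\ket0$. The two bounds then give $|F_n(t;\xi,\xi^*)|^2\le C^n/p!$, so that
\begin{equation}
\frac1n\ln|F_n(t;\xi,\xi^*)|\longrightarrow-\infty\qquad(n\to\infty).\label{eq:decay}
\end{equation}

\subsection{Lower bound on the pair coherence}

Take $\tilde\xi=0$, and let $\xi$ be the unit vector along $L$ if $j=S$, or along $A$ if $j=L$. At this point $F_n$ equals the amplitude $h_n(t)$ for complete conversion of $n$ photons into $n$ photon-phonon pairs. Appendix A shows that
\begin{equation}
\int_{-\infty}^{\infty}\frac{\ln|h_n(t)|}{\pi(1+t^2)}\,dt\ge-Cn\qquad(n\ge4).\label{eq:log}
\end{equation}

To transfer this bound to physical amplitudes, write $\xi=\zeta'+i\zeta''$ and $\tilde\xi=\zeta'-i\zeta''$, with $\zeta=(\zeta',\zeta'')\in\mathbb C^{2d}$. The physical points $\tilde\xi=\xi^*$ are the real $\zeta$. The point just considered, $\zeta_0$, has coordinates of modulus at most $1/2$. Fix $R\ge1$ and choose $C_R$ so that
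\begin{equation}
u_n(t,\zeta)=C_R-\frac1n\ln|F_n|\ge0
\end{equation}
on the polydisc of radius $2R$. This function is superharmonic (or identically infinite) in each coordinate.

Every nonnegative superharmonic function $u$ on the disc of radius $2R$ satisfies $\int_{-R}^Ru(s)\,ds\le\kappa_R\,u(w)$ for $|w|\le1/2$. Indeed, by the Riesz decomposition, $u$ is a nonnegative harmonic function plus a Green potential \cite{ransford}. Harnack's inequality handles the harmonic part. For the potential, the Green function of the disc obeys $\int_{-R}^RG(s,z)\,ds\le C(2R-|z|)\le C'G(w,z)$.

Applying this inequality to one coordinate after another, and then using (\ref{eq:log}), we obtain
\begin{equation}
\int\frac{dt}{\pi(1+t^2)}\int_{[-R,R]^{2d}}u_n\,d\zeta\le\kappa_R^{2d}\int\frac{u_n(t,\zeta_0)\,dt}{\pi(1+t^2)}\le C
\end{equation}
uniformly in $n$. By Fatou's lemma, $\liminf_nu_n$ is finite almost everywhere. Since $R$ is arbitrary, (\ref{eq:decay}) can hold only on a set of measure zero. This proves Result 1.

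\section{Entanglement considering phonon mode chaotic}\label{sec:cha}

With chaotic noise, however weak, there are no exceptional times.
\medskip

\noindent\textbf{Result 2.} \emph{Let $\bar n>0$ and $\xi_L\ne0$, with $\xi_S,\xi_A,\xi_V$ arbitrary. Then $\rho_{SV}$ and $\rho_{AV}$ are distillable for every $t>0$. The state $\rho_{LV}$ is also distillable for every $t>0$, except possibly when}
\begin{equation}
\xi_V=0\qquad\text{\emph{and}}\qquad \bar n\,g\,\xi_S\xi_L^*+(\bar n+1)\chi\,\xi_L\xi_A^*=0.\label{eq:exc}
\end{equation}

At large phonon number, the light leaves in a nearly coherent state whose amplitude depends on two angles. We first determine this amplitude. We then show that a negative Jacobian of the amplitude implies entanglement, and finally that the Jacobian must be negative somewhere.

\subsection{Output amplitudes at large phonon number}

Put $q=\bar n/(\bar n+1)$ and $c=(1-q)\xi_V$. The initial phonon state is proportional to $TT^\dagger$, where $T=e^{ca_V^\dagger}q^{n_V/2}$. Although $T^{-1}$ is unbounded, $\bra nT^{-1}=q^{-n/2}\bra ne^{-ca_V^\dagger}$ is a finite combination of Fock bras and can be used in (\ref{eq:test}). In this section $\xi=(\xi_S,\xi_L,\xi_A)^{\mathsf T}$. For phonon numbers $n,n'$, define the photon vectors
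\begin{equation}
\Psi(n,n')=\bra nT^{-1}UT\ket{n'}\,\coh{\xi},
\end{equation}
and set $\Psi(n,n')=0$ for $n'<0$.

In the ordered basis $(S,L,A)$, the one-photon matrices of $M$, $D$, and $K$ are
\begin{equation}
\mathsf m=\mathrm{diag}(\sigma_S,\sigma_L,\sigma_A)=\mathrm{diag}(1,0,-1),\quad
\mathsf d=\mathrm{diag}(\Delta\omega_1,0,-\Delta\omega_2),\quad
\mathsf k=\begin{pmatrix}0&g&0\\0&0&\chi\\0&0&0\end{pmatrix}.
\end{equation}
The matrix $\mathsf k+\mathsf k^\dagger$ has eigenvalues $\tau\Omega$, $\tau=0,\pm1$, with eigenvectors
\begin{equation}
\mathbf v_0=(\chi,0,-g)^{\mathsf T}/\Omega,\qquad \mathbf v_\pm=(g,\pm\Omega,\chi)^{\mathsf T}/(\sqrt2\,\Omega).
\end{equation}
With $\delta_\tau=\mathbf v_\tau^{\mathsf T}\mathsf d\,\mathbf v_\tau$, $z=\sqrt q\,e^{i\phi}$, and $\eta=\Omega tc/2$, we introduce the amplitudes
\begin{equation}
\alpha(\theta,\phi)=z^{-\mathsf m}\sum_{\tau=0,\pm1}e^{i\tau(\theta+\eta/z)-i\delta_\tau t}\,\mathbf v_\tau\mathbf v_\tau^{\mathsf T}\,z^{\mathsf m}\xi\label{eq:alpha}
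\end{equation}
and the Fourier expansion $\Phi(\theta,\phi)=\coh{\alpha(\theta,\phi)}=\sum_k\Phi_k(\theta)e^{-ik\phi}$. The vector $\Phi$ is smooth and $2\pi$-periodic in both angles. Hence $\Phi_k$ and its $\theta$ derivatives decay faster than any power of $k$, uniformly in $\theta$. Appendix B proves that, for fixed $t>0$ and all $n\ge1$,
\begin{equation}
\sum_{n'\in\mathbb Z}\left\|\Psi(n,n')-\Phi_{n-n'}(\Omega t\sqrt n)\right\|^2\le\frac Cn.\label{eq:approx}
\end{equation}
No smallness of $gt$, $\chi t$, or the intensities is assumed.

\subsection{Jacobian condition for entanglement}

The Jacobian of the map $(\theta,\phi)\mapsto\alpha_j\in\mathbb C$ is
\begin{equation}
J_j=\mathrm{Im}\left(\partial_\theta\alpha_j^*\,\partial_\phi\alpha_j\right).
\end{equation}
We show that $\rho_{jV}$ violates (\ref{eq:test}) if $J_j(\theta_0,\phi_0)<0$ at some point.

Let $\nu\to\infty$ through the real values for which $\Omega t\sqrt\nu=\theta_0$ modulo $2\pi$. Such values exist for every $t>0$. Put $\epsilon=\nu^{-1/4}$ and $X_n=\epsilon(n-\nu)$. For a smooth function $f$ of compact support, define a phonon wave packet and a sequence of photon vectors by
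\begin{equation}
\bra{y_f}=\sqrt\epsilon\sum_ne^{-in\phi_0}f(X_n)\bra nT^{-1},\qquad
Y_f(n')=\sqrt\epsilon\sum_ne^{-in\phi_0}f(X_n)\Psi(n,n').\label{eq:packet}
\end{equation}
Since the initial phonon state is proportional to $\sum_{n'}T\ket{n'}\bra{n'}T^\dagger$, we have exactly
\begin{equation}
\bra{e,y_f}\rho_{jV}\ket{e',y_h}=Z\sum_{n'}\big(\bra{e'}Y_h(n'),\ \bra eY_f(n')\big).\label{eq:gram}
\end{equation}
Here $Z>0$ is the normalization constant of the initial state, and the scalar product is that of the two other photon modes.

We estimate $Y_f$ in the norm $(\sum_{n'}\|Y_f(n')\|^2)^{1/2}$. The sum in (\ref{eq:packet}) has $O(1/\epsilon)$ terms, each with $n^{-1/2}=O(\epsilon^2)$. By (\ref{eq:approx}) and the triangle inequality, replacing $\Psi(n,n')$ by $\Phi_{n-n'}(\Omega t\sqrt n)$ costs $O(\epsilon^{3/2})$. On the support of the packet,
\begin{equation}
\Omega t\sqrt n=\theta_0+\tfrac12\Omega t\,\epsilon X_n+O(\epsilon^4)\pmod{2\pi}.
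\end{equation}
Put $n=n'+k$, so that $X_n=X_{n'}+\epsilon k$, and expand to first order in $\epsilon$. The remainder is $O(\epsilon^2)$ by the rapid decay in $k$. Using $\sum_kk\,\Phi_ke^{-ik\phi}=i\partial_\phi\Phi$, we find
\begin{equation}
Y_f(n')=\sqrt\epsilon\,e^{-in'\phi_0}\left[f\,\Phi+\epsilon\left(\tfrac12\Omega tXf\,\partial_\theta\Phi+if'\,\partial_\phi\Phi\right)\right]_{X=X_{n'}}+O(\epsilon^{3/2}).
\end{equation}
Here and in the rest of this subsection, $\Phi$, $\alpha_j$, and their derivatives are evaluated at $(\theta_0,\phi_0)$.

Write $\Phi=\coh{\alpha_j}\otimes\Phi_{\rm r}$, where $\Phi_{\rm r}\neq0$ belongs to the two other photon modes. Choose
\begin{equation}
\bra{e_0}=\bra0,\qquad\bra{e_1}=\bra1-\alpha_j\bra0.
\end{equation}
Then $\bra{e_0}\Phi=\Phi_{\rm r}$, $\bra{e_1}\Phi=0$, and $\bra{e_1}\partial\Phi=(\partial\alpha_j)\Phi_{\rm r}$ for either derivative. Consequently,
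\begin{align}
\bra{e_0}Y_f(n')&=\sqrt\epsilon\,e^{-in'\phi_0}f(X_{n'})\,\Phi_{\rm r}+O(\epsilon),\\
\epsilon^{-1}\bra{e_1}Y_f(n')&=\sqrt\epsilon\,e^{-in'\phi_0}(\mathcal Lf)(X_{n'})\,\Phi_{\rm r}+O(\epsilon^{1/2}),
\end{align}
where
\begin{equation}
\mathcal L=\tfrac12\Omega t\,(\partial_\theta\alpha_j)X+i(\partial_\phi\alpha_j)\frac d{dX},\qquad[\mathcal L^\dagger,\mathcal L]=\Omega t\,J_j.\label{eq:comm}
\end{equation}

Suppose that (\ref{eq:test}) holds for all $\nu$ with $y=y_f$ and $x=y_h$. We insert (\ref{eq:gram}), divide by $Z^2\epsilon^2\|\Phi_{\rm r}\|^4$, and let $\nu\to\infty$. The sums over $n'$ are Riemann sums, and the limit is an inequality in $L^2(\mathbb R)$:
\begin{equation}
|(\mathcal Lh,f)|^2\le\|h\|^2\,\|\mathcal Lf\|^2 .
\end{equation}
The choice $h=\mathcal L^\dagger f$ gives $\|\mathcal L^\dagger f\|\le\|\mathcal Lf\|$. However, (\ref{eq:comm}) gives $\|\mathcal Lf\|^2-\|\mathcal L^\dagger f\|^2=\Omega tJ_j\|f\|^2<0$ for $f\ne0$. Hence (\ref{eq:test}) is violated at some finite $\nu$.

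\subsection{Sign of the Jacobian}

The form $J_j\,d\theta\wedge d\phi=d(\mathrm{Re}\,\alpha_j)\wedge d(\mathrm{Im}\,\alpha_j)$ is exact, so its integral over the torus of angles is zero. Thus $J_j$ is negative somewhere unless it vanishes identically.

By (\ref{eq:alpha}), $\alpha_j=P_+(\phi)e^{i\theta}+P_0(\phi)+P_-(\phi)e^{-i\theta}$ with
\begin{equation}
P_\pm=c_\pm z^{-\sigma_j}(\xi_L\pm b)\,e^{\pm i\eta/z},\qquad b=\left(g\xi_Sz+\chi\xi_Az^{-1}\right)/\Omega .
\end{equation}
The constants $c_\pm$ are nonzero because no component of $\mathbf v_\pm$ vanishes. Since $\xi_L\ne0$, neither of the real-analytic functions $P_\pm$ is identically zero.

The coefficient of $e^{2i\theta}$ in $J_j$ is $\frac12(P_-^*\partial_\phi P_+-P_+\partial_\phi P_-^*)$. If $J_j\equiv0$, this Wronskian vanishes, and $P_+$ is a nonzero constant multiple of $P_-^*$. Using $z^*=q/z$, we obtain
\begin{equation}
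e^{-2i\sigma_j\phi}(\xi_L+b)\exp\left(\frac{i\eta}z-\frac{i\eta^*z}q\right)=\lambda\,(\xi_L^*-b^*),\qquad\lambda\ne0.\label{eq:degenerate}
\end{equation}
The factor $\exp(i\eta/z-i\eta^*z/q)$ then agrees with a rational function of $z$ on a circle, and hence on the punctured plane. For $\eta\ne0$ this factor has an essential singularity at $z=0$. So $\eta=0$, which means $\xi_V=0$.

Now $b$ contains only the harmonics $e^{\pm i\phi}$. The even harmonics of (\ref{eq:degenerate}) give $e^{-2i\sigma_j\phi}\xi_L=\lambda\xi_L^*$, which is impossible for $j=S$ and $j=A$. For $j=L$ it fixes $\lambda=\xi_L/\xi_L^*$, and the odd harmonics give $b\,\xi_L^*+b^*\xi_L=0$. The coefficient of $e^{i\phi}$ in this relation yields $qg\xi_S\xi_L^*+\chi\xi_L\xi_A^*=0$, which is the second condition in (\ref{eq:exc}). This proves Result 2.

The quantum nature of the pump is essential here. With a classical pump, at resonance and for $\chi>g$, the lossless solution \cite{pairing} gives $a_V(t)=-a_V(0)$ when $|\xi_L|t\sqrt{\chi^2-g^2}=\pi$. The phonon mode is then uncorrelated with the light. Result 2 shows that this decoupling is never exact.

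\section{Spontaneous process: Separability, non-Gaussianity, and negativity}\label{sec:spont}

\subsection{Separability of the pairs containing the pump}

In the spontaneous process, the state commutes with $Q$ at all times and for all $\bar n\ge0$. Since $Q$ does not contain $n_L$, the reduced state $\rho_{Lj}$ commutes with $n_j$ for each $j=S,A,V$. It therefore has the separable form $\sum_n\rho_L^{(n)}\otimes\ket n\bra n$ with $\rho_L^{(n)}\geq0$. This decides the pump-phonon case left open in Refs.~\cite{pathak,source}. It also shows that the exception (\ref{eq:exc}) cannot be removed altogether.

\subsection{Non-Gaussianity}

For the same reason, $\rho_{AV}$ commutes with $n_A+n_V$. Its first moments vanish, as do $\langle a_A^2\rangle$, $\langle a_V^2\rangle$, and $\langle a_Aa_V\rangle$. The Gaussian state with the same first and second moments is a mixture of coherent states whose amplitudes have covariance $\langle a_i^\dagger a_k\rangle$, so it is separable. By Result 2, $\rho_{AV}$ is entangled when $\bar n>0$.

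Thus \emph{the exact characteristic function is non-Gaussian for every $t>0$ and $\bar n>0$}, and the Gaussian form of Ref.~\cite{source} does not extend to the exact evolution. Moreover, no criterion based only on first and second moments can detect this anti-Stokes-phonon entanglement.

\subsection{Negativity at high temperature}

The negativity $\mathcal N_{jV}$ is the sum of the moduli of the negative eigenvalues of the partial transpose \cite{vidal}.
\medskip

\noindent\textbf{Result 3.} \emph{In the spontaneous process, fix $t>0$, $I_L=|\xi_L|^2$, the coupling constants, and the detunings. As $\bar n\to\infty$,}
\begin{equation}
\mathcal N_{SV}=\frac{g^2I_L\,t}{2\Omega\sqrt{\pi\bar n}}+O\!\left(\frac{\ln\bar n}{\bar n}\right),\qquad
\mathcal N_{AV}=\frac{\chi^2I_L\,t}{2\Omega\sqrt{\pi\bar n}}+O\!\left(\frac{\ln\bar n}{\bar n}\right).\label{eq:neg}
\end{equation}

For $j=S,A$, the state $\rho_{jV}$ commutes with $n_V-\sigma_jn_j$. Its partial transpose with respect to $V$ therefore splits into blocks $B_w$ labeled by $w=n_V+\sigma_jn_j$. Let $p_w=(1-q)q^w$, $\gamma_S=g/\Omega$, and $\gamma_A=\chi/\Omega$, and let $(\cdot)_\pm$ denote positive and negative parts. Appendix C shows that the blocks with $w\le0$ contribute $O(1/\bar n)$ in total, and that for $w\ge1$
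\begin{equation}
\Tr(B_w)_-=p_w\left[\frac{\Omega t\,\gamma_j^2I_L}{2\sqrt w}\left(\sigma_j\sin(2\Omega t\sqrt w)\right)_++O\!\left(\frac1w+\frac1{\bar n}\right)\right],\label{eq:block}
\end{equation}
with constants independent of $w$ and of $\bar n\ge1$.

The error terms sum to $O(\ln\bar n/\bar n)$. The function $q^ww^{-1/2}(\sigma_j\sin(2\Omega t\sqrt w))_+$ has derivative $O[q^w(1/w+1/\bar n)]$ for $w\geq1$, so the sum of the main terms can be replaced by an integral with an error of the same order. We substitute $w=r^2$ and use the fact that the positive part of a sine has mean $1/\pi$. An integration by parts gives
\begin{equation}
2(1-q)\int_0^\infty q^{r^2}\left(\sigma_j\sin(2\Omega tr)\right)_+dr=\frac1{\sqrt{\pi\bar n}}+O(1/\bar n),
\end{equation}
which proves (\ref{eq:neg}).

The two sidebands thus share negativity with the phonon mode in the ratio $g^2:\chi^2$, and the detunings do not enter at leading order. For $g=\chi$, the pair in which second-order theory finds no entanglement has the same leading negativity as the Stokes-phonon pair. The magnitude of the Stokes-phonon witness of Ref.~\cite{source} grows as $\bar n+1$, whereas the exact negativity at fixed time eventually decreases with temperature.

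\section{Conclusions}\label{sec:con}

Photon-phonon entanglement in the off-resonant Raman process has been established for the exact four-mode evolution. At any nonzero temperature, the phonon mode is entangled with each sideband at every positive time, and with the pump for all inputs outside the set (\ref{eq:exc}). In the spontaneous process the state is then non-Gaussian, and the sideband-phonon negativities obey the law (\ref{eq:neg}). Table \ref{tab} compares these results with the second-order theory.

\begin{table}[h]
\begin{tabular}{p{3.2cm} p{3.4cm} p{4.2cm} p{4.4cm}}
Pair & Second order \cite{source} & Exact, $\bar n=0$ & Exact, $\bar n>0$, $\xi_L\neq0$\\
\hline
Stokes-phonon & entangled & almost all $(t,\xi)$, $\xi_L$ free & all $t>0$\\
Anti-Stokes-phonon & not detected & not decided here & all $t>0$\\
Pump-phonon & entangled if $\xi_A\ne0$ & almost all $(t,\xi)$, $\xi_A$ free & all $t>0$, inputs outside (\ref{eq:exc})\\
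Pump-phonon, spontaneous & inconclusive & separable for all $t$ & separable for all $t$
\end{tabular}
\caption{\label{tab}Photon-phonon entanglement in the Raman process. Unless stated otherwise, the last two columns give the range in which distillability is proved, for arbitrary detunings.}
\end{table}

The model has no damping, as in Ref.~\cite{source}, and we make no claim about robustness against losses. The tests used for Results 1 and 2 involve highly excited states, so the entanglement they certify can be very small, particularly at low temperature. We have not decided the pump-phonon pair for seeded inputs satisfying (\ref{eq:exc}), the anti-Stokes-phonon pair at $\bar n=0$, or the exceptional set of measure zero in Result 1.

\appendix

\section*{Appendix A: Amplitude of complete conversion}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

The amplitude $h_n$ is a matrix element of $U$ between two Fock states of the sector with $N=n$ and either $Q=0$ (for $j=S$) or $Q=n$ (for $j=L$). This sector has dimension at most $(n+1)^2$, and $n_V\le2n$ in it. There $\|H\|\le\Lambda=Cn^{3/2}$.

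Let $E_0$ be the lowest eigenvalue in the sector, and put $W_s=e^{-s(H-E_0)}$. The function $e^{iE_0t}h_n(t)$ is entire and bounded by one in the lower half-plane. Its value at $t=-i$ is an entry $W_1(\mu,\mu')$. The Poisson inequality for bounded analytic functions \cite{garnett} gives
\begin{equation}
\int\frac{\ln|h_n(t)|}{\pi(1+t^2)}\,dt\ge\ln|W_1(\mu,\mu')|.
\end{equation}
This use of a lower bound on the energy goes back to Khalfin \cite{khalfin}. It remains to show that every entry of $W_1$ is at least $e^{-Cn}$.

The matrix $A=2\Lambda+E_0-H$ has nonnegative entries in the Fock basis, and so does $W_s=e^{-2s\Lambda}e^{sA}$ for $s\geq0$. Starting from any Fock state of the sector, convert all anti-Stokes photons into pump photons, and then all pump photons into Stokes photons. Each step creates a phonon and is therefore allowed. The final state is always the one with $n_S=n$. Any two states are thus joined by at most four runs, each consisting of $p\le n$ identical steps.

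Along a run, each of the three occupation numbers under the square root in the matrix element takes $p$ distinct positive integer values. With $g_0=\min(g,\chi)$, the product of the matrix elements of $A$ along the run is at least
\begin{equation}
g_0^p(p!)^{3/2}\ge g_0^p\,n^{3p/2}e^{-3n/2}.
\end{equation}
Take $s=n^{-1/2}$ and keep only this path, of length $\ell\le4n$, in the series for $e^{sA}$. Since $\ell!\le(4n)^\ell$,
\begin{equation}
W_s(\mu,\mu')\ge e^{-2s\Lambda}e^{-6n}\frac{(g_0n)^\ell}{\ell!}\ge e^{-Cn}
\end{equation}
for all $\mu,\mu'$. For $n\ge4$ we have $1-2s\geq0$ and $\Tr W_{1-2s}\ge1$, so some diagonal entry of $W_{1-2s}$ is at least $(n+1)^{-2}$. The product $W_1=W_sW_{1-2s}W_s$ then has all entries at least $e^{-Cn}$, which proves (\ref{eq:log}).

\section*{Appendix B: Evolution at large phonon number}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

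We work at fixed photon number $N$, where the photon space has dimension at most $3^N$ and $\|K\|\le\Omega N$. All constants are independent of $N$ and $n$.

\emph{Removing $T$.} From $T^{-1}a_VT=\sqrt q\,a_V+c$, $T^{-1}a_V^\dagger T=a_V^\dagger/\sqrt q$, and $[M,K]=K$, we find $T^{-1}HT=q^{-M/2}Gq^{M/2}$, where $G=H-c'K^\dagger$ and $c'=c/\sqrt q$. Both $H$ and $G$ are of first degree in $a_V,a_V^\dagger$ with bounded coefficients. Their exponential series thus converge on Fock states and on displaced Fock states, the $p$th term on a given state being bounded by a geometric factor divided by $\sqrt{p!}$. The vector $T\ket{n'}$ is a finite combination of displaced Fock states, and $\bra nT^{-1}$ is a finite combination of Fock bras. Summing the series gives
\begin{equation}
\Psi(n,n')=q^{-M/2}\bra ne^{-itG}\ket{n'}q^{M/2}\coh\xi .\label{eq:B1}
\end{equation}
As $G$ is a bounded perturbation of $H$, we have $\|e^{-isG}\|\le e^{|c'|\Omega Nt}$ for $0\le s\le t$.

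\emph{Freezing the phonon amplitude.} Extend the phonon basis to all integers. Let $E\ket{n'}=\ket{n'-1}$ and $a_V=E\sqrt{(n_V)_+}$, so that the negative levels decouple. Fix $n\ge1$, put $r=\sqrt n$, and define
\begin{equation}
G_r=D-r(E^\dagger K+EK^\dagger)-c'K^\dagger .
\end{equation}
This operator commutes with $E$. Hence $\bra ne^{-isG_r}\ket{n-k}$ is the coefficient of $e^{-ik\phi}$ in $\Gamma(\mathsf u_s)$, where $\Gamma(\mathsf u)\coh\xi=\coh{\mathsf u\xi}$ and
\begin{equation}
\mathsf u_s(\phi)=e^{-i\phi\mathsf m}\exp\left\{-is\left[\mathsf w(\phi)-r(\mathsf k+\mathsf k^\dagger)\right]\right\}e^{i\phi\mathsf m},\qquad \mathsf w(\phi)=\mathsf d-c'e^{-i\phi}\mathsf k^\dagger .
\end{equation}
The term containing $r$ is Hermitian and independent of $\phi$. Thus $\mathsf u_s$ and $\partial_\phi\mathsf u_s$ are bounded uniformly in $r$, $\phi$, and $s\in[0,t]$. On $N$ photons, $\Gamma(\mathsf u)$ is a restriction of $\mathsf u^{\otimes N}$. Parseval's identity therefore gives, in the Hilbert-Schmidt norm,
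\begin{equation}
\left\|\bra ne^{-isG_r}\left(1+|n_V-n|\right)\right\|_{\rm HS}\le C^{N+1}.
\end{equation}
For every integer $n'$ we have $|\sqrt{(n')_+}-\sqrt n|\le|n'-n|/\sqrt n$, so $\|(1+|n_V-n|)^{-1}(G-G_r)\|\le CN/\sqrt n$. Duhamel's formula,
\begin{equation}
\bra n\left(e^{-itG}-e^{-itG_r}\right)=-i\int_0^t\bra ne^{-isG_r}(G-G_r)e^{-i(t-s)G}\,ds,
\end{equation}
now shows that its left side has Hilbert-Schmidt norm at most $C^{N+1}/\sqrt n$.

\emph{Averaging.} The eigenvalues of $\mathsf k+\mathsf k^\dagger$ are simple. For large $r$, those of $\mathsf k+\mathsf k^\dagger-\mathsf w/r$ are $\tau\Omega-\mathbf v_\tau^{\mathsf T}\mathsf w\mathbf v_\tau/r+O(r^{-2})$, and the spectral projectors change by $O(1/r)$. Also $\mathbf v_\tau^{\mathsf T}\mathsf k^\dagger\mathbf v_\tau=\tau\Omega/2$. Uniformly in $\phi$, therefore,
\begin{equation}
e^{-it[\mathsf w-r(\mathsf k+\mathsf k^\dagger)]}=\sum_\tau e^{i\tau(\Omega tr+\eta/z)-i\delta_\tau t}\,\mathbf v_\tau\mathbf v_\tau^{\mathsf T}+O(1/r).\label{eq:avg}
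\end{equation}
Dropping the remainder changes $\Gamma(\mathsf u_t)$ by at most $C^{N+1}/\sqrt n$ in Hilbert-Schmidt norm.

After these two replacements, (\ref{eq:B1}) becomes the $N$-photon part of $\Phi_{n-n'}(\Omega t\sqrt n)$. We have $\|q^{\pm M/2}\|\le q^{-N/2}$, and the $N$-photon part of $\coh\xi$ has norm $|\xi|^N/\sqrt{N!}$. The left side of (\ref{eq:approx}) is thus at most $n^{-1}\sum_NC^{N+1}/N!$, as claimed.

\section*{Appendix C: Blocks of the partial transpose}
\setcounter{equation}{0}\renewcommand{\theequation}{C.\arabic{equation}}

Here coherent states are normalized, $\bar n\ge1$, and all constants are independent of $\bar n$. If there are initially $m$ phonons, then $n_V=m+M$ at all times. The state is described by the photon vector
\begin{equation}
\psi_m=e^{-itH_m}\ket\xi,\qquad H_m=D-\sqrt{(m+M)_+}\,K-K^\dagger\sqrt{(m+M)_+}.
\end{equation}
Let $\varphi(\theta)$ be the coherent state with amplitudes (\ref{eq:alpha}) taken at $z=1$ and $\eta=0$. It satisfies $\Omega\,\partial_\theta\varphi=i(K+K^\dagger)\varphi$, and $|\alpha_j|^2=\gamma_j^2I_L\sin^2\theta$ for $j=S,A$. Below, $\theta=\Omega t\sqrt w$ with $w\ge1$.

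\emph{Dependence on $m$.} For a photon vector, $O(x)$ will mean that its $N$-photon part has norm at most $x(1+|m-w|)^2C^{N+1}/\sqrt{N!}$. On $N$ photons, $\|H_w-D+\sqrt w(K+K^\dagger)\|\le CN^2/\sqrt w$. Together with (\ref{eq:avg}), this gives
\begin{equation}
\psi_w=\varphi+O(w^{-1/2}).\label{eq:C2}
\end{equation}
Let $N\le w/4$ and $|m-w|\le w/2$. Then $|\sqrt{m+M}-\sqrt{m/w}\sqrt{w+M}|\le CN|m-w|w^{-3/2}$, and hence
\begin{align}
\left\|H_m-\sqrt{m/w}\,H_w\right\|&\le CN^2|m-w|/w,\\
\left\|\left(\sqrt{m/w}-1\right)H_w+\frac{m-w}{2\sqrt w}(K+K^\dagger)\right\|&\le CN^2(m-w)^2/w .
\end{align}
The first bound gives $\psi_m=\exp[-it(\sqrt{m/w}-1)H_w]\psi_w+O(1/w)$. Expanding the exponential with the second bound and using (\ref{eq:C2}), we obtain in this range
\begin{equation}
\psi_m=\psi_w+(m-w)\frac{\Omega t}{2\sqrt w}\,\partial_\theta\varphi+O(1/w).\label{eq:C5}
\end{equation}

\emph{Expansion of a block.} Let $k,k'$ count photons in mode $j$, $k''$ in the other sideband $j'$, and $l$ in the pump. The entries of the block are
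\begin{equation}
B_w(k,k')=\sum_{l,k''}p_m\,\psi_m(k,l,k'')\,\psi_m^*(k',l,k''),\qquad m=w+\sigma_j(k''-k-k'),\label{eq:C6}
\end{equation}
where terms involving a negative phonon number are zero. Put $N=k+l+k''$ and $N'=k'+l+k''$, so that $|m-w|\le N+N'$.

We bound trace norms by sums of the moduli of entries. These sums converge because of the factor $1/\sqrt{N!N'!}$, even after multiplication by $C^{N+N'}$. For $w\le0$, each choice of photon numbers allows at most $N+N'+1$ values of $w$ with $m\ge0$, and $p_m\le1/\bar n$. These blocks thus have total trace norm $O(1/\bar n)$.

For $w\ge1$ we have $p_m/p_w\le2^{N+N'}$ and $|p_m/p_w-1|\le(N+N')2^{N+N'}/\bar n$. Terms with $N$ or $N'$ above $w/4$ satisfy $1\le4(N+N')/w$. They contribute $O(p_w/w)$, both to (\ref{eq:C6}) and to its expansion. In the other terms we insert (\ref{eq:C5}) and (\ref{eq:C2}). With $\Pi=\ket{\alpha_j}\bra{\alpha_j}$, and with $\varrho_w$ the reduced state of $\psi_w$ in mode $j$, the result in trace norm is
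\begin{equation}
\frac{B_w}{p_w}=\varrho_w+\frac{\sigma_j\Omega t}{2\sqrt w}\,\partial_\theta\left(|\alpha_{j'}|^2\Pi-n_j\Pi-\Pi n_j\right)+O\!\left(\frac1w+\frac1{\bar n}\right).
\end{equation}

Let $\Pi^\perp=1-\Pi$, and define the unit vector $\ket{1_\alpha}=(a_j^\dagger-\alpha_j^*)\ket{\alpha_j}$. Equation (\ref{eq:C2}) gives $\varrho_w=\Pi+O(w^{-1/2})$ and $\Pi^\perp\varrho_w\Pi^\perp=O(1/w)$. Further, $\partial_\theta\Pi=(\partial_\theta\alpha_j)\ket{1_\alpha}\bra{\alpha_j}+\mathrm{H.c.}$ and $\Pi^\perp n_j\ket{\alpha_j}=\alpha_j\ket{1_\alpha}$. Thus $B_w/p_w=\Pi+Y$, where $\delta=\|Y\|_1=O(w^{-1/2}+1/\bar n)$ and
\begin{equation}
\Pi^\perp Y\Pi^\perp=-\frac{\sigma_j\Omega t}{2\sqrt w}\left(\partial_\theta|\alpha_j|^2\right)\ket{1_\alpha}\bra{1_\alpha}+O\!\left(\frac1w+\frac1{\bar n}\right).\label{eq:C8}
\end{equation}

\emph{Negative part.} Suppose that $\delta\le1/4$. Put $\beta=1+\bra{\alpha_j}Y\ket{\alpha_j}\geq3/4$, $\ket y=\Pi^\perp Y\ket{\alpha_j}$, and $\mathcal S=1+\ket{\alpha_j}\bra y/\beta$. Then
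\begin{equation}
\Pi+Y=\mathcal S^\dagger\left(\beta\Pi+\Pi^\perp Y\Pi^\perp-\ket y\bra y/\beta\right)\mathcal S .
\end{equation}
By the min-max principle, this congruence multiplies each negative eigenvalue by a factor $1+O(\delta)$. The functional $\Tr(\cdot)_-$ is Lipschitz in trace norm. Hence
\begin{equation}
\Tr(\Pi+Y)_-=\Tr(\Pi^\perp Y\Pi^\perp)_-+O(\delta^2).
\end{equation}
This also holds for $\delta>1/4$, since both traces are at most $\delta$. Inserting (\ref{eq:C8}) and $\partial_\theta|\alpha_j|^2=\gamma_j^2I_L\sin2\theta$ gives (\ref{eq:block}).

\end{document}
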